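\documentclass{amsart}

\usepackage[top=2.5cm,bottom=2.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\DF}{D^{\mathrm{FrTw}}_{\textup{Fr\'e}}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{named}
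\newtheorem*{namedtheorem}{}

\title[A short proof of non-commutative Fourier-Mukai duality]{A Short Proof of Fourier-Mukai Duality for Generalized Complex Tori and of the Non-commutative Grauert Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antweiler and Block showed that non-commutative Poincar\'e line bundles identify the derived categories of dual generalized complex tori. We give a short, self-contained proof. The Grauert theorem on which the duality rests is obtained, for all Fr\'echet-Fredholm cdg-algebras, from one Neumann series and Gaussian elimination, with no gauge fixing and no regularity theory for cohesive modules. The composite of the two Poincar\'e bundles is computed by the Fourier-Wigner transform and is compared with the diagonal through a single filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

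Non-isomorphic spaces can have equivalent derived categories. The basic example is a complex torus and its dual, for which Mukai's equivalence \cite{Mukai} has the Poincar\'e line bundle as its kernel. This equivalence survives deformations that leave the world of complex manifolds, and it then trades a $B$-field on one torus for a non-commutative product on the other. For formal deformations this was shown by Ben-Bassat, Block and Pantev \cite{BBP}. For non-formal ones, Block \cite{BlockI} replaced the derived category by the dg-category $\cP_A$ of cohesive modules over a deformed Dolbeault algebra $A$. In that setting the general duality is the main theorem of Antweiler and Block \cite{AB}, and it underlies the construction of the derived category of a generalized complex torus in \cite{ACHRW}. Our aim is to prove it with less machinery.

Let $V$ be a real vector space of dimension $2n$ with a lattice $\Gamma$, and let $\Gamma^\vee\subset V^\vee$ be the dual lattice. Give $V$ a complex structure $I_1$, a real bivector $\beta_1$ and a real $2$-form $B_1$, and give $V^\vee$ data $I_2,\beta_2,B_2$ of the same kind. Write $\beta^\sharp$ and $B^\flat$ for contraction in the first slot. We assume throughout that $\xi=1-\beta_2^\sharp\beta_1^\sharp$ is invertible and that
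\begin{equation}\label{eq:relations}
I_2\xi=-\xi I_1^*,\qquad
(B_1^\flat)^{0,2}=(\beta_2^\sharp(\xi^*)^{-1})^{0,2},\qquad
(B_2^\flat)^{0,2}=(\beta_1^\sharp\xi^{-1})^{0,2}.
\end{equation}
The data determine curved Dolbeault algebras $A_1=\mathcal A(I_1,\beta_1,B_1)$ on $V/\Gamma$ and $A_2=\mathcal A(I_2,\beta_2,B_2)$ on $V^\vee/\Gamma^\vee$. They also determine the Poincar\'e line bundles, an $A_1$-$A_2$-bimodule $P_1$ and an $A_2$-$A_1$-bimodule $P_2$. These objects, and the category $\DF(A)$ of Fr\'echet modules up to Fr\'echet twist-equivalence, are defined below. The following is \cite[Theorem 5.3.11]{AB}.

\begin{namedtheorem}[Theorem \ref{thm:main}]
The functors
\begin{align*}
P_1\ho_{A_2}(-)&:\DF(A_2)\to\DF(A_1),\\
P_2[n]\ho_{A_1}(-)&:\DF(A_1)\to\DF(A_2)
\end{align*}
are mutually inverse equivalences. They induce mutually inverse $A_\infty$-quasi-equivalences between $\cP_{A_2}$ and $\cP_{A_1}$. The same holds for right modules, with the arrows reversed.
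\end{namedtheorem}

Our shift is $M[k]^i=M^{i+k}$, and it appears with the opposite sign in \cite{AB}. The arrows are displayed there in the direction that we obtain for right modules.

\medskip
\noindent\textbf{Contents of the paper.}

\emph{The Grauert theorem.} One must know that the two functors preserve cohesive modules. We prove this in the full generality of \cite[Theorem 3.5.3]{AB}.

\begin{namedtheorem}[Theorem \ref{thm:grauert}]
Let $A,B,C$ be Fr\'echet-Fredholm cdg-algebras, $M\in\cP_{A\ho B^\op}$ and $N\in\cP_{B\ho C^\op}$. Then $M\ho_BN$ is continuously homotopy equivalent to an object of $\cP_{A\ho C^\op}$.
\end{namedtheorem}

The proof in \cite{AB} produces a cohesive module over a Banach completion and then lifts it to the Fr\'echet algebra. The lifting uses smoothing operators, a Coulomb gauge found by the implicit function theorem, homotopy transfer and idempotent completeness. We never construct a module over a completion. We only have to invert one operator $1-r$, and the Leibniz rule shows that its Neumann series converges in all seminorms as soon as $r$ is small in the first. Gaussian elimination then produces the cohesive module directly.

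\emph{The duality.} The Fourier-Wigner transform identifies $P_1\ho_{A_2}P_2$ with a space of $A_1$-valued Schwartz functions on $V$, tensored with an exterior algebra. We filter it by order of vanishing at the origin. The first quotient is $A_1[-n]$. All further quotients, and the intersection of the filtration, are contractible bimodules with explicit homotopies. This replaces the commutative subalgebra, the two skyscraper modules and the division theorem used in \cite{AB}.

\medskip
\noindent\textbf{Relation with other work.}
Both theorems, the definitions, and the division of the proof into a finiteness statement and a computation of kernels are due to \cite{AB}. No result of that paper is assumed here. The case of a non-commutative torus dual to a gerbe was studied earlier in \cite{BlockII,BD}.

Several of our ingredients are old. Proposition \ref{prop:finite} combines Quillen's characterization of perfect complexes \cite[Proposition 1.1]{Quillen}, see also \cite{BD}, with Block's transfer of superconnections \cite{BlockI}. We obtain both at once by trading generators, in the manner of Wall \cite{Wall}. Splitting a compact operator into a finite rank part and a small part is the classical route to coherence theorems \cite{KV}, and is also used in \cite{AB}. The estimate in Lemma \ref{lem:decay} is of the kind used for differential seminorms by Blackadar and Cuntz \cite{BC}. The map $\Theta$ of Lemma \ref{lem:theta} is a family of Rieffel's inner products \cite{Rieffel}. The Koszul complex and formal power series already appear in \cite[Section 5.3]{AB}, and the elementary Lemma \ref{lem:twist} is also found in \cite{AB}.

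\medskip
\noindent\textbf{Notations and conventions.}
Algebras and modules are complete locally convex spaces over $\C$, and all maps and homotopies are continuous. The symbol $\ho$ is the completed projective tensor product, totalized with products. Brackets are graded commutators.

A \emph{cdg-algebra} $(A,d,c)$ is a unital Fr\'echet algebra living in finitely many non-negative degrees, with a derivation $d$ of degree $1$ and an element $c\in A^2$ such that $d^2=[c,-]$ and $dc=0$. A left \emph{cdg-module} has an operator $D$ of degree $1$ satisfying the Leibniz rule and $D^2m=cm$. For a right module $D^2m=-mc$. Modules are left modules by default, and they form a dg-category $A\text{-Mod}$.

A graded module is \emph{free} if it has the form $A\ho E$, and \emph{projective} if it is a direct summand of a free one. A cdg-module $M$ is \emph{graded-free} or \emph{graded-projective} if its underlying graded module $M^\#$ is free or projective. It is \emph{quasi-cohesive} if $M^\#$ is a summand of $A\ho E$ with $E$ Fr\'echet and concentrated in finitely many degrees, and \emph{cohesive} if $E$ can be taken finite-dimensional. Cohesive modules form the full dg-subcategory $\cP_A$. We write $\bP_A$ for the full dg-subcategory of Fr\'echet modules that are homotopy equivalent to cohesive ones.

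We use four standard facts.
\begin{itemize}
\item[(F1)] If $\Lambda\subset\R^k\times\R^k$ is a lattice, then $\Sch(\R^k)$ is finitely generated and projective over the algebra of rapidly decreasing linear combinations of the Weyl operators $U_\lambda$, $\lambda\in\Lambda$, defined in Section \ref{sec:poincare}. See \cite{Rieffel,Luef}.
\item[(F2)] Every formal power series is the Taylor series of a compactly supported smooth function (Borel's theorem, \cite[Chapter 38]{Treves}).
\item[(F3)] For a Fr\'echet space $G$ we have $\Sch(\R^k)\ho G=\Sch(\R^k,G)$. The functor $(-)\ho G$ commutes with products and preserves short exact sequences of nuclear Fr\'echet spaces. See \cite[Part III]{Treves} and \cite[Appendix 1]{EP}.
\item[(F4)] A quasi-equivalence of dg-categories over a field has an $A_\infty$-quasi-inverse \cite[Theorem 2.9]{Seidel}. This applies to the inclusion $\cP_A\subset\bP_A$.
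\end{itemize}

\section{A finiteness criterion for cdg-modules}

In this section $(R,d,c)$ is any cdg-algebra.

\subsection{Contractible modules}\label{sec:Gplus}
Let $L$ be a projective graded $R$-module. Compressing $d\otimes1$ from a free module gives an operator $\nabla$ on $L$ of degree $1$ that satisfies the Leibniz rule. Put
\[
G^+(L)=L\oplus L[-1],\qquad
D=\begin{pmatrix}\nabla&c-\nabla^2\\ 1&-\nabla\end{pmatrix}.
\]
Then $D^2=c$, and $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is a contracting homotopy. This is Positselski's construction \cite{Positselski}. If $M$ is a cdg-module and $M^\#\oplus L$ is free, then $M\oplus M[-1]\oplus G^+(L)$ is graded-free. This proves:

\begin{lemma}\label{lem:summand}
A cohesive module is a direct summand of a graded-free cohesive module. A graded-projective Fr\'echet module is a direct summand of a graded-free Fr\'echet module. \qed
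\end{lemma}

\subsection{Gaussian elimination}
Let $X$ be quasi-cohesive. The ideal $R^{>0}$ contains $c$ and the image of $d$. Hence the \emph{reduction} $\bar X=R^0\ho_RX$ is a bounded complex of $R^0$-modules, with differential $\bar D$ induced by $D$.

Write $X^\#$ as the image of an idempotent $e$ on $R\ho E$, and let $e_0$ be the part of $e$ that preserves the degree in $R$. The operator $ee_0+(1-e)(1-e_0)$ is the identity plus a nilpotent operator, and it conjugates $e_0$ to $e$. Therefore
\begin{equation}\label{eq:split}
X^\#\cong\bigoplus_k R\ho_{R^0}\bar X^k .
\end{equation}
In particular $X$ is cohesive if every $\bar X^k$ is finitely generated and projective.

An $R^0$-linear map has \emph{finite rank} if it factors through a finitely generated free module. Such maps form an ideal. So the hypothesis of the next proposition passes to direct summands and to homotopy equivalent modules.

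\begin{proposition}\label{prop:finite}
Let $X$ be quasi-cohesive, and suppose that the identity of $\bar X$ is homotopic to a map of finite rank. Then $X$ is homotopy equivalent to a cohesive module.
\end{proposition}

\begin{proof}
Suppose that $\bar X^j=0$ for $j<a$ and that $\bar X^j$ is finitely generated projective for $j>k$. With $a$ fixed, we use induction on $k\ge a$. By hypothesis $1-\bar Dh-h\bar D$ has finite rank for some $h$. On $\bar X^k$ the term $h\bar D$ factors through $\bar X^{k+1}$, so it has finite rank too. Thus
\[
1=\bar Dh+gf\quad\text{on }\bar X^k,\qquad \bar X^k\xrightarrow{f}L\xrightarrow{g}\bar X^k,
\]
with $L$ finitely generated and free. If $k=a$, then $h$ vanishes on $\bar X^k$. So $\bar X^k$ is a summand of $L$, and $X$ is cohesive.

Let $k>a$. Place $L$ in degree $k-1$ and put $X'=X\oplus G^+(R\otimes_{R^0}L)$. The reduction of $X'$ is the sum of $\bar X$ and the complex $L\xrightarrow{1}L$ in degrees $k-1$ and $k$. The maps
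\[
s=(h,f):\bar X^k\to\bar X^{k-1}\oplus L,\qquad q=(1,g):\bar X^k\oplus L\to\bar X^k
\]
satisfy $q\bar Ds=1$. Let $Y=R\ho_{R^0}\bar X^k$. Using \eqref{eq:split}, extend them to $R$-linear maps $s:Y\to X'$ and $q:X'\to Y$, with $q$ zero on the summands generated in degrees other than $k$. Then $qs=0$, so $qDs$ is $R$-linear by the Leibniz rule. On $Y^k=\bar X^k$ it equals $q\bar Ds=1$. Hence $qDs=1$.

The map $\chi=sq$ therefore satisfies $\chi^2=0$ and $\chi D\chi=\chi$. Since $D^2=c$ commutes with $\chi$, the null-homotopic endomorphism $\Pi=D\chi+\chi D$ is idempotent. So $X''=\ker\Pi$ is quasi-cohesive and homotopy equivalent to $X$. The reduction of $\Pi$ vanishes outside degrees $k-1$ and $k$. In degree $k$ it is $\bar Dsq$, whose kernel is $\ker q\cong L$. Thus the reduction of $X''$ is zero below degree $a$ and finitely generated projective in degrees $\ge k$. The induction hypothesis applies to $X''$.
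\end{proof}

\section{Fr\'echet-Fredholm cdg-algebras}

\subsection{Neumann series}
If a space carries seminorms $\|\cdot\|_j$, we write $\|t\|_{j\to l}=\sup\{\|te\|_l:\|e\|_j\le1\}$ for an operator $t$ on it.

\begin{definition}\label{def:FF}
A cdg-algebra $A$ is \emph{Fr\'echet-Fredholm} if its topology is given by increasing seminorms $\|\cdot\|_j$, and there are an operator $S$ of degree $-1$ and operators $T,K$ of degree $0$, with $T$ invertible and
\[
dS+Sd=T-K,
\]
such that for all large $j$:
\begin{enumerate}
\item multiplication is bounded for $\|\cdot\|_j$;
\item $\|d\|_{j+1\to j}$, $\|T^{\pm1}\|_{j\to j}$, $\|S\|_{j\to j+1}$ and $\|K\|_{j\to j+1}$ are finite;
\item the natural map from the completion for $\|\cdot\|_{j+1}$ to the completion for $\|\cdot\|_j$ is a norm limit of finite rank operators.
\end{enumerate}
\end{definition}

The definition in \cite{AB} also asks for smoothing operators, which we do not need. After dropping finitely many seminorms and rescaling, we may assume that the conditions hold for all $j\ge0$ and that the seminorms are submultiplicative. If $A$ is Fr\'echet-Fredholm, so is $A^\op$.

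An element $r$ of an algebra \emph{decays} for a seminorm if $\|r^m\|=O(\varrho^m)$ for some $0<\varrho<1$. Tensor products are always given the projective tensor seminorms.

\begin{lemma}\label{lem:decay}
Let $A$ be Fr\'echet-Fredholm, $L$ a Banach algebra and $r\in A^0\ho L$. If $r$ decays for $\|\cdot\|_0$, then it decays for every $\|\cdot\|_j$.
\end{lemma}

\begin{proof}
The operator $S$ vanishes on $A^0$, so $1=T^{-1}Sd+T^{-1}K$ on $A^0\ho L$. Suppose $\|r^m\|_j=O(\varrho^m)$. By the Leibniz rule, with constants independent of $m\geq1$,
\begin{align*}
\|r^m\|_{j+1}&\lesssim\|d(r^m)\|_j+\|r^m\|_j\\
&\le\sum_{p+q=m-1}\|r^p\|_j\|dr\|_j\|r^q\|_j+\|r^m\|_j\lesssim m\varrho^m .
\end{align*}
So $r$ decays for $\|\cdot\|_{j+1}$.
\end{proof}

\subsection{The Grauert principle}

\begin{theorem}\label{thm:grauert}
Let $A,B,C$ be Fr\'echet-Fredholm cdg-algebras, $M\in\cP_{A\ho B^\op}$ and $N\in\cP_{B\ho C^\op}$. Then $M\ho_BN$ is continuously homotopy equivalent to an object of $\cP_{A\ho C^\op}$.
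\end{theorem}

\begin{proof}
Put $R=A\ho C^\op$. The $R$-module $X=M\ho_BN$ is quasi-cohesive, and we verify the hypothesis of Proposition \ref{prop:finite}. By Lemma \ref{lem:summand} we may take $M$ and $N$ graded-free. Then $\bar X=R^0\ho E$, where $E$ is a finite direct sum of shifts of $B$. The operators $d,S,T,K$ of $B$ act on $E$, with the Koszul signs, and hence on $\bar X$.

\emph{Step 1: a parametrix.} For $\nu=0,1$ let $\mathcal L_\nu$ be the Fr\'echet space of operators $t$ on $E$ for which all the seminorms
\[
|t|_{\nu,j}=\max_{l\le j}\|t\|_{l\to l+\nu}\qquad(j\ge0)
\]
are finite. Then $\mathcal L_0$ is an algebra with submultiplicative seminorms, $\mathcal L_1\subset\mathcal L_0$ is a continuous bimodule over it, and
\begin{equation}\label{eq:gain}
|tt'|_{0,j+1}\le|t|_{1,j}\,|t'|_{0,j}.
\end{equation}
The spaces $\mathcal E_\nu=(R^0)^\op\ho\mathcal L_\nu$ act $R^0$-linearly on $\bar X$.

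The differentials of $M$ and $N$ are given on generators by matrices over $A\ho B$ and $B\ho C$. Left and right multiplication by $B$ define continuous maps $B\to\mathcal L_0$. Hence $\bar D=d+\mu$ with $\mu\in\mathcal E_0$. As $S,K\in\mathcal L_1$ and $T^{-1}\in\mathcal L_0$, we get
\[
[\bar D,S]=T(1-\kappa),\qquad \kappa=T^{-1}(K-\mu S-S\mu)\in\mathcal E_1 .
\]

\emph{Step 2: the small part of $\kappa$.} Let $\epsilon>0$. By Definition \ref{def:FF}(3) and the density of $E$ in its completions, there is a finite rank operator $\phi:E\to E$ of degree $0$, bounded from $\|\cdot\|_1$ to every $\|\cdot\|_j$, with $\|1-\phi\|_{1\to0}\le\epsilon$. The map $t\mapsto(1-\phi)t$ is continuous on $\mathcal L_1$, and $|(1-\phi)t|_{0,0}\le\epsilon|t|_{1,0}$. Put
\[
r=(1-\phi)\kappa\in\mathcal E_1 .
\]
Let $\|\cdot\|_{i,k,j}$ be the seminorm on $\mathcal E_0$ formed from $\|\cdot\|_i$ on $A^0$, $\|\cdot\|_k$ on $C^0$ and $|\cdot|_{0,j}$ on $\mathcal L_0$. These seminorms define the topology of $\mathcal E_0$. Fix $\epsilon$ so small that $\|r\|_{0,0,0}<1$.

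By \eqref{eq:gain} we have $\|r^{m+1}\|_{0,0,j+1}\lesssim\|r^m\|_{0,0,j}$, so $r$ decays for every $\|\cdot\|_{0,0,j}$. Apply Lemma \ref{lem:decay} to $A^\op$, taking for $L$ the Banach completion of the other two tensor factors. It shows that $r$ decays for every $\|\cdot\|_{i,0,j}$. Applied in the same way to $C$, it shows that $r$ decays for every $\|\cdot\|_{i,k,j}$. Thus $\sum_m r^m$ converges in $\mathcal E_0$, and $u=T(1-r)$ is invertible on $\bar X$.

\emph{Step 3: the homotopy.} Write $\equiv$ for equality modulo maps of finite rank over $R^0$. We have $[\bar D,S]=u-T\phi\kappa\equiv u$. Since $[\bar D,S]$ commutes with $\bar D$, it follows that $[\bar D,u]\equiv0$ and $[\bar D,u^{-1}]\equiv0$. Therefore
\[
[\bar D,u^{-1}S]\equiv u^{-1}[\bar D,S]\equiv1. \qedhere
\]
\end{proof}

\subsection{Fr\'echet twist-equivalences}

\begin{definition}
A cdg-module $M$ over $A$ is \emph{Fr\'echet twist-acyclic} if the complex $F\ho_AM$ is algebraically acyclic for every graded-projective Fr\'echet right cdg-module $F$. A closed morphism of degree $0$ is a \emph{Fr\'echet twist-equivalence} if its cone is Fr\'echet twist-acyclic. Take the Verdier quotient of $H^0(A\text{-Mod})$ by the Fr\'echet twist-acyclic modules. Its full subcategory of Fr\'echet modules is $\DF(A)$.
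\end{definition}

This is the definition of \cite[Section 4.1]{AB} with the derived tensor product written out. That product is computed by a graded-projective resolution of $F$, which can be chosen Fr\'echet \cite[Section 1]{Antweiler}. The contra-acyclic modules, which are divided out first in \cite{AB}, are among the Fr\'echet twist-acyclic ones. By Lemma \ref{lem:summand} it is enough to test against graded-free $F$.

\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item A cohesive $A$-$B$-bimodule $P$ induces a functor $P\ho_B(-):\DF(B)\to\DF(A)$.
\item A Fr\'echet twist-equivalence between objects of $\bP_A$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F$ is a graded-projective Fr\'echet right $A$-module, then $F\ho_AP$ is a graded-projective Fr\'echet right $B$-module. So $P\ho_B(-)$ preserves Fr\'echet twist-acyclic modules. It also preserves Fr\'echet modules.

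(2) The cone is homotopy equivalent to a cohesive module $N$ that is Fr\'echet twist-acyclic. The right module $N^\vee=\Hom_A(N,A)$ is cohesive, so $\Hom_A(N,N)=N^\vee\ho_AN$ is acyclic. Hence $N$ is contractible.
\end{proof}

\section{Derived categories of dual tori}

\subsection{The deformed Dolbeault algebras}
The algebra $A_1^0$ consists of the sums $\sum_{\alpha\in\Gamma^\vee}a_\alpha u_\alpha$ with rapidly decreasing coefficients, multiplied by the rule
\[
u_\alpha u_{\alpha'}=e^{\pi i\beta_1(\alpha,\alpha')}u_{\alpha+\alpha'} .
\]
Let $\Lambda_1$ be the exterior algebra of constant $(0,*)$-forms on $(V,I_1)$. Then $A_1=A_1^0\otimes\Lambda_1$, with differential determined by $\bar\partial u_\alpha=2\pi i\,\alpha^{0,1}u_\alpha$ and $\bar\partial\Lambda_1=0$, and with curvature $2\pi iB_1^{0,2}$. The algebra $A_2=A_2^0\otimes\Lambda_2$ is defined in the same way, with generators $u_\gamma$ for $\gamma\in\Gamma$.

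\begin{lemma}\label{lem:FFtori}
The cdg-algebras $A_1$ and $A_2$ are Fr\'echet-Fredholm.
\end{lemma}

\begin{proof}
Use the norms $\|\sum u_\alpha\omega_\alpha\|_j=\sum(1+|\alpha|)^j|\omega_\alpha|$, where $\omega_\alpha\in\Lambda_1$. Multiplication is bounded for each of them, and $\|\bar\partial\|_{j+1\to j}<\infty$. Since $\alpha$ is real, $|\alpha^{0,1}|$ is comparable to $|\alpha|$. So for $\alpha\ne0$ there is a vector $v_\alpha$ of length $O(1/|\alpha|)$ with $2\pi i\,\alpha^{0,1}(v_\alpha)=1$. Let $S$ be contraction with $v_\alpha$ on $u_\alpha\Lambda_1$ for $\alpha\ne0$, and zero on $u_0\Lambda_1$. Let $T=1$, and let $K$ be the projection onto $u_0\Lambda_1$. Truncation of Fourier series gives condition (3).
\end{proof}

\subsection{The Poincar\'e line bundles}\label{sec:poincare}
Let $W=V\oplus V^\vee$. Define a bivector $\sigma$ and a $2$-form $\Omega$ on $W$ by
\[
\sigma^\sharp=\begin{pmatrix}\beta_1^\sharp&-1\\1&-\beta_2^\sharp\end{pmatrix},\qquad
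\Omega^\flat=-(\sigma^\sharp)^{-1}=
\begin{pmatrix}\beta_2^\sharp(\xi^*)^{-1}&-\xi^{-1}\\(\xi^*)^{-1}&-\beta_1^\sharp\xi^{-1}\end{pmatrix}.
\]
The off-diagonal blocks show that $\Omega$ pairs $V$ and $V^\vee$ non-degenerately. The first relation in \eqref{eq:relations} says that this pairing has type $(1,1)$ for $I_1\times I_2$. Together, the three relations say that
\begin{equation}\label{eq:curv}
\Omega^{0,2}=B_1^{0,2}-B_2^{0,2}.
\end{equation}

Choose linear coordinates $(s,t)\in\R^{2n}\times\R^{2n}$ on $W^\vee$ in which $\sigma((s,t),(s',t'))=t\cdot s'-t'\cdot s$. The Weyl operators on $H=\Sch(\R^{2n})$ are
\[
(U_{(s,t)}p)(y)=e^{\pi i\,t\cdot(2y-s)}p(y-s),\qquad
U_\lambda U_\mu=e^{\pi i\sigma(\lambda,\mu)}U_{\lambda+\mu}.
\]
Other coordinates give an isomorphic representation, by the Stone-von Neumann theorem \cite[Chapter 1]{Folland}. For $w\in W$ write $e^{\nabla_w}=U_\lambda$ with $\lambda=(\sigma^\sharp)^{-1}w$, and let $\nabla_w$ be the derivative of $t\mapsto e^{\nabla_{tw}}$ at $t=0$. Then
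\begin{equation}\label{eq:weyl}
e^{\nabla_w}U_\mu=e^{2\pi i\mu(w)}U_\mu e^{\nabla_w},\qquad
e^{\nabla_w}e^{\nabla_{w'}}=e^{\pi i\Omega(w,w')}e^{\nabla_{w+w'}}.
\end{equation}
Differentiating gives $[\nabla_w,U_\mu]=2\pi i\mu(w)U_\mu$ and $[\nabla_w,\nabla_{w'}]=2\pi i\Omega(w,w')$. We extend $\nabla$ and $\Omega$ complex linearly.

We regard $V,V^\vee$ as the summands of $W$, and $V^\vee,V$ as the summands of $W^\vee$. Let $u_\alpha\in A_1^0$ act on $H$ from the left by $U_\alpha$, and let $u_\gamma\in A_2^0$ act from the right by $U_\gamma$. The actions commute because $\sigma(\alpha,\gamma)=\alpha(\gamma)$ is an integer. By the commutation relations and \eqref{eq:curv},
\[
P_1=(H\otimes\Lambda_1\otimes\Lambda_2,\ \nabla^{0,1})
\]
is a cdg-bimodule. It is cohesive by (F1).

Exchanging the two tori replaces $\sigma$ by $-\sigma$ and $\Omega$ by $-\Omega$, so it preserves our assumptions. The same construction then gives $P_2$. Transposition for the bilinear pairing $(p,q)=\int pq$ satisfies $U_{(s,t)}^\top=U_{(-s,t)}$. So the Weyl operators of $-\sigma$ are the $U_\lambda^\top$, and
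\[
P_2=(H\otimes\Lambda_2\otimes\Lambda_1,\ -(\nabla^\top)^{0,1}),\qquad
u_\gamma q=U_\gamma^\top q,\quad qu_\alpha=U_\alpha^\top q .
\]
These are the Poincar\'e line bundles of \cite[Section 5.3]{AB}.

\subsection{The composite kernel}
From now on we write $A=A_1$ and $\K=P_1\ho_{A_2}P_2$. For $x\in V$ and $w\in W$, define an automorphism $\tau_x$ and a derivation $\delta_w$ of $A^0$ by
\[
\tau_xu_\alpha=e^{2\pi i\alpha(x)}u_\alpha,\qquad \delta_wu_\alpha=2\pi i\alpha(w)u_\alpha .
\]
Note that $\delta_w=0$ for $w\in V^\vee$.

\begin{lemma}\label{lem:theta}
The formula
\[
\Theta(p\otimes q)(x)=\sum_{\alpha\in\Gamma^\vee}(U_{-\alpha}e^{\nabla_x}p,q)\,u_\alpha
\]
defines an isomorphism $\Theta:H\ho_{A_2^0}H\to\Sch(V,A^0)$. For $a,a'\in A^0$, $v\in V$ and $w\in W$,
\begin{align}
\Theta(ap\otimes qa')&=\tau_x(a)\,\Theta(p\otimes q)\,a',\label{eq:t1}\\
\Theta(\nabla_vp\otimes q)&=(\partial_v+\pi i\Omega(x,v))\,\Theta(p\otimes q),\label{eq:t2}\\
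\Theta(\nabla_wp\otimes q-p\otimes\nabla_w^\top q)&=(\delta_w+2\pi i\Omega(x,w))\,\Theta(p\otimes q).\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
The Fourier-Wigner transform
\[
(U_{(s,t)}p,q)=\int e^{2\pi i\,t\cdot y}\,p(y-s/2)\,q(y+s/2)\,dy
\]
is a linear change of variables followed by a partial Fourier transform. It is thus an isomorphism $H\ho H\to\Sch(W^\vee)$. For $(x,\alpha)\in V\times V^\vee$ we have $U_{-\alpha}e^{\nabla_x}=e^{\pi i\alpha(x)}U_\lambda$, where $\sigma^\sharp\lambda=(x-\beta_1^\sharp\alpha,-\alpha)$. The map $(x,\alpha)\mapsto\lambda$ is a linear isomorphism. So
\[
p\otimes q\longmapsto f(x,\alpha)=(U_{-\alpha}e^{\nabla_x}p,q)
\]
is an isomorphism $H\ho H\to\Sch(V\times V^\vee)$.

Replacing $p\otimes q$ by $pu_\gamma\otimes u_\gamma^{-1}q$ multiplies $f$ by $e^{-2\pi i\alpha(\gamma)}$. Hence $H\ho_{A_2^0}H$ is the quotient of $\Sch(V\times V^\vee)$ by the closed span $J$ of the functions $(e^{2\pi i\alpha(\gamma)}-1)f$, $\gamma\in\Gamma$. We claim that $J$ is the kernel of restriction to $V\times\Gamma^\vee$. It is clearly contained in that kernel. As $\gamma$ runs through a basis of $\Gamma$, the functions $e^{2\pi i\alpha(\gamma)}-1$ have common zero set $V\times\Gamma^\vee$, and near that set they are transversal coordinates up to non-vanishing factors. By Hadamard's lemma and a partition of unity, $J$ contains every compactly supported element of the kernel. These elements are dense in the kernel, which proves the claim. Translates of a bump function show that restriction maps onto $\Sch(V\times\Gamma^\vee)=\Sch(V,A^0)$. So $\Theta$ is an isomorphism.

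The $U_\alpha$ and the $u_\alpha$ obey the same multiplication rule, so $\sum_\alpha(U_{-\alpha}p,q)u_\alpha$ is left $A^0$-linear in $p$ and right $A^0$-linear in $q$. Together with $e^{\nabla_x}a=\tau_x(a)e^{\nabla_x}$ this gives \eqref{eq:t1}. The other two formulas follow from the identities
\begin{align*}
\partial_v\,e^{\nabla_x}&=e^{\nabla_x}(\nabla_v-\pi i\Omega(x,v)),\\
[U_{-\alpha}e^{\nabla_x},\nabla_w]&=2\pi i(\alpha(w)+\Omega(x,w))\,U_{-\alpha}e^{\nabla_x},
\end{align*}
which are derivatives of \eqref{eq:weyl}.
\end{proof}

We now add the forms. Let $\bar f_1,\dots,\bar f_n$ be a basis of the $(0,1)$-vectors of $V^\vee$, with dual basis $\theta_1,\dots,\theta_n\in\Lambda_2$. Put
\[
z_j(x)=2\pi i\,\Omega(x,\bar f_j).
\]
The pairing of $V$ with $V^\vee$ by $\Omega$ is non-degenerate and of type $(1,1)$, so the $z_j$ are complex linear coordinates on $(V,I_1)$. Let $\bar e_j$ be the vector $\partial/\partial\bar z_j$. In
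\[
\K^\#=(H\ho_{A_2^0}H)\otimes\Lambda_1\otimes\Lambda_2\otimes\Lambda_1
\]
denote the left and right copies of $d\bar z_j$ by $\zeta_j'$ and $\zeta_j$, and put $\eta_j=\zeta_j'-\zeta_j$. By Lemma \ref{lem:theta}, as a graded right $A$-module,
\[
\K^\#=E\ho A,\qquad E=\Sch(V)\otimes\Lambda[\theta_1,\dots,\theta_n,\eta_1,\dots,\eta_n],
\]
where the $\zeta_j$ belong to the factor $A$. On the left, $a\in A^0$ acts by $\tau_x(a)$ and $d\bar z_j$ acts by $\zeta_j+\eta_j$.

In the differential of $\K$, the coefficient of $\eta_j$ is $\nabla_{\bar e_j}\otimes1$. The coefficients of $\zeta_j$ and $\theta_j$ are $\nabla_w\otimes1-1\otimes\nabla_w^\top$ for $w=\bar e_j$ and $w=\bar f_j$. So \eqref{eq:t2} and \eqref{eq:t3} give
\begin{equation}\label{eq:D}
D=D_0+\bar\partial_A+\ell,\qquad
D_0=\sum_j\big(z_j\theta_j+\eta_j\partial_{\bar z_j}\big),\qquad
\ell=\pi i\sum_j\Omega(x,\bar e_j)(\eta_j+2\zeta_j).
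\end{equation}
Here $\bar\partial_A$ is the differential of the factor $A$, and odd variables act by left multiplication.

\subsection{Comparison with the diagonal}
Let $E_m\subset E$ be spanned by the elements $f\theta^I\eta^J$ such that $f$ vanishes at $0$ to order at least $m-|J|-(n-|I|)$. In other words, each $z_j$, $\bar z_j$ and $\eta_j$ has weight one, and so does each missing $\theta_j$. The $E_m$ are closed subspaces of finite codimension. Their intersection $E_\infty$ consists of the elements whose coefficients are flat at $0$.

By (F2), the sequence $0\to E_\infty\to E\to\varprojlim E/E_m\to0$ is exact. Its terms are nuclear Fr\'echet spaces, and the last one is a product of finite-dimensional spaces. So by (F3), for every graded Fr\'echet space $G$, the sequence
\begin{equation}\label{eq:borel}
0\to E_\infty\ho G\to E\ho G\to\varprojlim_m\,(E/E_m)\otimes G\to0
\end{equation}
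is exact. Put $\K_m=E_m\ho A$ for $0\le m\le\infty$. These are the spaces of $A$-valued functions satisfying the same vanishing conditions; for $m=\infty$ this is \eqref{eq:borel} with $G=A$.

\begin{lemma}\label{lem:filtration}
The $\K_m$ are cdg-subbimodules of $\K$, and $\K/\K_1\cong A[-n]$. The bimodules $\K_m/\K_{m+1}$ for $1\le m<\infty$ and the bimodule $\K_\infty$ are contractible.
\end{lemma}

\begin{proof}
The operators $D_0$ and $\bar\partial_A$ preserve the filtration. The operators $\ell$, $\eta_j$ and $\tau_x(a)-a$ map $\K_m$ into $\K_{m+1}$. Hence the $\K_m$ are cdg-subbimodules, and
\[
\K_m/\K_{m+1}=(E_m/E_{m+1},D_0)\otimes A
\]
as cdg-bimodules, with $A$ the diagonal bimodule. The space $E_m/E_{m+1}$ consists of the polynomials in $z,\bar z,\theta,\eta$ of weight $m$. For $m=0$ it is the line spanned by $\theta_1\cdots\theta_n$, which has degree $n$. For $m\ge1$ it is contractible, because on it
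\[
\Big[D_0,\sum_j(\partial_{z_j}\partial_{\theta_j}+\bar z_j\partial_{\eta_j})\Big]
=\sum_j\big(z_j\partial_{z_j}+\partial_{\theta_j}\theta_j+\bar z_j\partial_{\bar z_j}+\eta_j\partial_{\eta_j}\big)=m .
\]

On $\K_\infty$ consider the bimodule map $h=\sum_j\bar z_j\partial_{\theta_j}$ of degree $-1$. By \eqref{eq:D},
\[
[D,h]=|z|^2+\sum_j\eta_j\partial_{\theta_j}.
\]
The first term is invertible on flat Schwartz functions, by Taylor's formula. The second is nilpotent and commutes with the first. Thus $\K_\infty$ has a null-homotopic automorphism, so it is contractible.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $\varepsilon:P_1\ho_{A_2}P_2\to A[-n]$ be the projection $\K\to\K/\K_1$.
\begin{enumerate}
\item For every Fr\'echet cdg-module $M$ over $A$, the map $\varepsilon\otimes1:\K\ho_AM\to M[-n]$ is a Fr\'echet twist-equivalence.
\item The map $\varepsilon$ is a Fr\'echet twist-equivalence over $A\ho A^\op$.
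\end{enumerate}
\end{proposition}

\begin{proof}
We must show that $\T(\varepsilon)$ is a quasi-isomorphism, where $\T$ is the dg-functor on bimodules given by
\[
\T(Y)=F\ho_AY\ho_AM\ \text{ in (1)},\qquad \T(Y)=F\ho_{A\ho A^\op}Y\ \text{ in (2)}.
\]
Here $F$ is a graded-free right module on a graded Fr\'echet space $F_0$. In both cases the graded space underlying $\T(Y)$ depends only on $Y$ as a graded right module. For $Y^\#=E'\ho A$ it is $E'\ho G$, naturally in $E'$, where $G=F_0\ho M$ in (1) and $G=F_0\ho A$ in (2).

For finite $m$ the inclusions $E_{m+1}\subset E_m$ split, so $\T$ preserves the short exact sequences formed from the $\K_m$. By Lemma \ref{lem:filtration} and induction, $\T(\K_1/\K_m)$ is acyclic for all finite $m\ge1$. The transition maps between these complexes are surjective, so their inverse limit is acyclic. The complex $\T(\K_\infty)$ is acyclic by the same lemma. By \eqref{eq:borel} the sequence
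\[
0\to\T(\K_\infty)\to\T(\K_1)\to\varprojlim_m\T(\K_1/\K_m)\to0
\]
is exact, so $\T(\K_1)$ is acyclic. This complex is the kernel of the surjection $\T(\varepsilon)$.
\end{proof}

\subsection{Proof of the duality}

\begin{theorem}\label{thm:main}
The functors
\begin{align*}
\Phi=P_1\ho_{A_2}(-)&:\DF(A_2)\to\DF(A_1),\\
\Psi=P_2[n]\ho_{A_1}(-)&:\DF(A_1)\to\DF(A_2)
\end{align*}
are mutually inverse equivalences. They induce mutually inverse $A_\infty$-quasi-equivalences between $\cP_{A_2}$ and $\cP_{A_1}$. The same holds for right modules, with the arrows reversed.
\end{theorem}

\begin{proof}
The functors are defined by Lemma \ref{lem:twist}(1). Proposition \ref{prop:kernel} gives a closed natural transformation of dg-functors $\Phi\Psi\to\mathrm{id}$ that is a Fr\'echet twist-equivalence on every Fr\'echet module. Exchanging the two tori gives $\Psi\Phi\to\mathrm{id}$ with the same property. This proves the first assertion.

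By Lemma \ref{lem:FFtori} and Theorem \ref{thm:grauert} with $C=\C$, the dg-functors $\Phi$ and $\Psi$ restrict to dg-functors between $\bP_{A_2}$ and $\bP_{A_1}$. On these categories both natural transformations are objectwise homotopy equivalences, by Lemma \ref{lem:twist}(2). So the restrictions are mutually inverse quasi-equivalences. By (F4) they transfer to mutually inverse $A_\infty$-quasi-equivalences between $\cP_{A_2}$ and $\cP_{A_1}$.

For right modules, exchange the sides throughout. The only asymmetric ingredient was the presentation $\K_m^\#=E_m\ho A$ as a right module. Substituting $\tau_{-x}f(x)$ for $f(x)$, and using $\zeta_j'$ in place of $\zeta_j$, preserves the filtration and presents $\K_m^\#$ as the left module $A\ho E_m$.
\end{proof}

\end{document}
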